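\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rad}{\mathcal R^{(p,q)}}
\newcommand{\pr}{\mathrm{Pr}}

\begin{document}

\title[Dilations and Moment Conditions]{Dilations and Moment Conditions for Radon Transforms on Affine Grassmann Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Rad$ be the Radon transform which integrates a function of $p$-planes in $\R^n$ over the $p$-planes lying in a given $q$-plane. For $p<q$ and $p+q=n-1$, Gonzalez and Kakehi characterized the image of the Schwartz space under $\Rad$ by moment conditions. We give a short proof of their theorem. It rests on the observation that smoothness at the origin and rapid decrease together amount to one boundedness condition on the dilates of a function. We derive the one fact needed about compact Grassmannians from the Funk transform on the sphere. We also include a short proof of the support theorem for $\Rad$.
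\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a simple proof of the range theorem for the Radon transform between two affine Grassmann manifolds of the same rank.

Let $G(p,n)$ be the manifold of $p$-planes in $\R^n$, and let $0\le p<q\le n-1$. The transform in question sends a function $f$ on $G(p,n)$ to the function
\[
\Rad f(\xi)=\int_{\ell\subset\xi}f(\ell)\,d_\xi\ell,\qquad \xi\in G(q,n);
\]
the measure is specified in \eqref{E:radon}. Gonzalez and Kakehi determined its range on the Schwartz space. When $p+q<n-1$, the range is given by an invariant differential equation \cite{GK1}. When $p+q=n-1$, it is given by moment conditions \cite[Theorem 3.1]{GK2}. The latter result is Theorem~\ref{T:main} below.

The case $p=0$ is Helgason's theorem on the hyperplane transform \cite{He}, of which there are other treatments in \cite{CL}, \cite{MS} and \cite[\S5]{Ru2}. For general $p$, the only earlier proof we know is the one in \cite{GK2}. Following Helgason, it constructs the partial Fourier transform of the desired preimage away from the zero section of the vector bundle $G(p,n)$. The difficulty is to show that this function extends to a Schwartz function. In \cite[\S\S4--5]{GK2} this is done by decomposing the action of the enveloping algebra of the motion group in polar coordinates, passing Taylor remainders through Kakehi's inversion formula \cite{Ka}, and arguing by induction on the order of differentiability.

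We keep the projection-slice theorem and the use of Taylor expansions from \cite{He} and \cite{GK2}, and we replace those three steps by a calculus lemma (Lemma~\ref{L:dilation}). The lemma describes the Schwartz functions with a given Taylor series using only dilations and the $C^\infty$ topology \emph{away from} the zero section. Any isomorphism which commutes with dilations respects such a description. So we need no formula for the inverse transform, and we never compute a derivative of the preimage. The device of expressing derivative estimates by the boundedness of a family of dilates is familiar from the theory of symbols; cf.\ \cite[\S1.1]{Ho}.

Like \cite{GK2}, we use Grinberg's theorem \cite{Gr} that the Radon transform between compact Grassmannians of complementary dimensions is bijective. For a reader who grants it, the proof ends with the first paragraph after Theorem~\ref{T:compact}. The rest of Section~\ref{S:compact} proves Grinberg's theorem as well, so that no result on Radon transforms is assumed in the proof of Theorem~\ref{T:main}. Section~\ref{S:support} treats the support theorem.

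\section{Dilations and the Classical Moment Conditions}\label{S:classical}

We begin with the calculus lemma, and illustrate it on the hyperplane transform. Spaces of smooth functions carry their usual Fr\'echet topology. Thus a family of functions is bounded if each derivative is bounded on each compact set, uniformly over the family. An \emph{isomorphism} is a continuous linear bijection with continuous inverse.

Let $E$ be a real vector bundle of positive rank, and let $E'$ be the complement of the zero section. For a function $u$ on $E$ or $E'$, put $\delta_tu(e)=u(te)$. Let $\cP^k(E)$ be the space of smooth functions on $E$ which are homogeneous polynomials of degree $k$ on each fiber. The \emph{Taylor terms} of $u\in C^\infty(E)$ are the functions $\frac1{k!}\partial_t^k\delta_tu|_{t=0}\in\cP^k(E)$. For $N\in\Z$, define
\[
\cO^N(E)=\bigl\{u\in C^\infty(E') \bigm| \{t^{-N}\delta_tu\}_{t>0}\text{ is bounded in }C^\infty(E')\bigr\}.
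\]

Suppose now that $E=U\times\R^d$, with $U$ open in a Euclidean space and with coordinates $(s,z)$. All estimates are understood to be uniform for $s$ in compact subsets of $U$. We call $u\in C^\infty(E)$ \emph{rapidly decreasing} if $|z|^M\partial_s^a\partial_z^bu$ is bounded for all $M\ge0$ and all multi-indices $a,b$. Since
\[
\partial_s^a\partial_z^b(t^{-N}\delta_tu)(s,z)=t^{|b|-N}(\partial_s^a\partial_z^bu)(s,tz),
\]
a function $u\in C^\infty(E')$ lies in $\cO^N(E)$ if and only if
\begin{equation}\label{E:symbol}
|\partial_s^a\partial_z^bu(s,z)|\le C_{ab}\,|z|^{N-|b|}\qquad\text{for all }a,b\text{ and all }z\ne0.
\end{equation}
(For the ``only if'' part, take $|z|=1$ in the preceding identity.)

\begin{lemma}\label{L:dilation}
Let $E=U\times\R^d$, let $u\in C^\infty(E')$, and let $Q_k\in\cP^k(E)$ for $k\ge0$. Then $u$ extends to a rapidly decreasing smooth function on $E$ with Taylor terms $Q_k$ if and only if
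\begin{equation}
u-\sum_{0\le k<N}Q_k\in\cO^N(E)\qquad\text{for every }N\in\Z.\tag{D}\label{E:D}
\end{equation}
\end{lemma}

\begin{proof}
Write $r_N$ for the function in \eqref{E:D}, so that $r_N=u$ when $N\le0$.

Suppose that the extension exists. We check \eqref{E:symbol} for $r_N$. For $|z|\ge1$ it holds separately for $u$ and for each $Q_k$ with $k<N$. For $|z|\le1$ it is trivial if $|b|\ge N$. If $|b|<N$ it follows from Taylor's theorem, because the $z$-derivatives of $\partial_s^ar_N$ of order less than $N$ vanish at $z=0$.

Conversely, assume \eqref{E:D}, put $u(s,0)=Q_0(s,0)$, and let $N\ge2$. By \eqref{E:symbol}, a derivative of $r_N$ of total order $j<N$ is $O(|z|^{N-j})$ as $z\to0$. Its extension by zero to $z=0$ is therefore continuous. If $j\le N-2$, this extension is $O(|z|^2)$, so it is differentiable at the points $(s,0)$, with differential zero. Hence $r_N\in C^{N-1}(E)$, and its derivatives of order less than $N$ vanish at $z=0$. As $N$ is arbitrary, $u$ is smooth and has Taylor terms $Q_k$. Finally, \eqref{E:symbol} for the negative values of $N$ shows that $u$ is rapidly decreasing.
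\end{proof}

Here is how the lemma gives the hard half of Helgason's theorem. Let $\varphi$ be an even Schwartz function on $S^{n-1}\times\R$ with $\int\varphi(\omega,x)x^k\,dx=P_k(\omega)$, where $P_k$ is a homogeneous polynomial of degree $k$ on $\R^n$. Its Fourier transform $\psi(\omega,r)$ in the second variable has Taylor terms $Q_k(r\omega)$, where $Q_k=(-i)^kP_k/k!$. By the lemma with $d=1$, $\psi$ satisfies \eqref{E:D}. Now $(\omega,r)\mapsto r\omega$ is a diffeomorphism of $S^{n-1}\times(0,\infty)$ onto $\R^n\setminus\{0\}$ which commutes with dilations, so the function $u(r\omega)=\psi(\omega,r)$ also satisfies \eqref{E:D}. By the lemma with $d=n$, $u$ extends to a Schwartz function on $\R^n$. Its inverse Fourier transform is the desired preimage of $\varphi$.

\section{The Range Theorem in the Equal Rank Case}\label{S:range}

We follow the notation of \cite{GK2}. Let $G_{p,n}$ be the Grassmannian of $p$-dimensional subspaces of $\R^n$. Integrals over sets of subspaces are always taken with respect to the invariant probability measure. Writing a $p$-plane as $\sigma+x$, we identify $G(p,n)$ with the vector bundle
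\[
E_p=\{(\sigma,x)\mid\sigma\in G_{p,n},\ x\in\sigma^\perp\}.
\]
The Schwartz space $\cS(E_p)$ consists of the smooth functions $f$ such that $|x|^MY_1\cdots Y_lf$ is bounded for all $M,l\ge0$ and all vector fields $Y_i$ induced by the Lie algebra $\mathfrak m(n)$ of the Euclidean motion group. For such $f$, the Radon transform and the partial Fourier transform are
\begin{align}
\Rad f(\eta,v)&=\int_{\sigma\subset\eta}\int_{\sigma^\perp\cap\eta}f(\sigma,v+x)\,dx\,d\sigma,&&(\eta,v)\in E_q,\label{E:radon}\\
\cF_pf(\sigma,y)&=\int_{\sigma^\perp}f(\sigma,x)\,e^{-i\langle x,y\rangle}\,dx,&&(\sigma,y)\in E_p.\notag
\end{align}

For a smooth function $u$ on $E_p$ or $E_p'$, we define a function on $E_q$ or $E_q'$, respectively, by
\[
Tu(\eta,y)=\int_{\sigma\subset\eta}u(\sigma,y)\,d\sigma.
\]
It is smooth, since for fixed $\eta_0$ we have $Tu(\kappa\eta_0,\kappa z)=\int_{\sigma\subset\eta_0}u(\kappa\sigma,\kappa z)\,d\sigma$ for $\kappa\in O(n)$ and $z\in\eta_0^\perp$. Clearly $T$ commutes with dilations and maps $\cP^k(E_p)$ into $\cP^k(E_q)$.

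For $f\in\cS(E_p)$, the function $\Rad f$ is continuous and integrable on each fiber. Fubini's theorem and the splitting $\sigma^\perp=(\sigma^\perp\cap\eta)\oplus\eta^\perp$ give the projection-slice theorem of \cite{GK1}:
\begin{equation}\label{E:slice}
\cF_q\Rad f(\eta,y)=\int_{\sigma\subset\eta}\int_{\sigma^\perp}f(\sigma,w)\,e^{-i\langle w,y\rangle}\,dw\,d\sigma=T\cF_pf(\eta,y).
\end{equation}

Let $\cS_H(E_q)$ be the space of those $\varphi\in\cS(E_q)$ which satisfy the following \emph{moment conditions}: for every integer $k\ge0$ there is a $P_k\in\cP^k(E_p)$ with
\begin{equation}
\int_{\eta^\perp}\varphi(\eta,v)\,\langle v,y\rangle^k\,dv=\int_{\sigma\subset\eta}P_k(\sigma,y)\,d\sigma\qquad\text{for all }(\eta,y)\in E_q.\tag{H}\label{E:H}
\end{equation}
The rank of $G(p,n)$ is $\min(p+1,n-p)$. For $p<q$, the ranks of $G(p,n)$ and $G(q,n)$ agree exactly when $p+q=n-1$.

\begin{theorem}[Gonzalez--Kakehi]\label{T:main}
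If $0\le p<q$ and $p+q=n-1$, then
\[
\Rad\cS(G(p,n))=\cS_H(G(q,n)).
\]
\end{theorem}

We deduce the theorem from two propositions, which are proved in Sections~\ref{S:schwartz} and~\ref{S:compact}. The first transfers Lemma~\ref{L:dilation} to the bundles $E_p$ and $E_q$. The second is Grinberg's theorem with a parameter.

\begin{proposition}\label{P:schwartz}
Let $0\le j\le n-1$.
\begin{enumerate}
\item[(i)] $\cF_j$ is a bijection of $\cS(E_j)$ onto itself.
\item[(ii)] Let $u\in C^\infty(E_j')$ and $Q_k\in\cP^k(E_j)$, $k\ge0$. Then $u$ extends to a Schwartz function with Taylor terms $Q_k$ if and only if \eqref{E:D} holds with $E=E_j$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P:T}
If $p<q$ and $p+q=n-1$, then $T:C^\infty(E_p')\to C^\infty(E_q')$ is an isomorphism.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The operators $T$ and $T^{-1}$ of Proposition~\ref{P:T} preserve bounded sets and commute with dilations. Hence $T$ maps $\cO^N(E_p)$ bijectively onto $\cO^N(E_q)$ for every $N$. By Proposition~\ref{P:schwartz}(ii), the following statements about $u\in C^\infty(E_p')$ and $Q_k\in\cP^k(E_p)$ are therefore equivalent:
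\begin{enumerate}
\item[(a)] $u$ extends to a Schwartz function on $E_p$ with Taylor terms $Q_k$;
\item[(b)] $Tu$ extends to a Schwartz function on $E_q$ with Taylor terms $TQ_k$.
\end{enumerate}
When they hold, $T$ takes the first extension to the second, by continuity. Every smooth function on $E_q'$ has the form $Tu$. Consequently $T\cS(E_p)$ consists exactly of the functions in $\cS(E_q)$ whose $k$th Taylor term lies in $T\cP^k(E_p)$ for every $k$.

On the other hand, for $\varphi\in\cS(E_q)$ the $k$th Taylor term of $\cF_q\varphi$ is $(-i)^k/k!$ times the left side of \eqref{E:H}, and the right side of \eqref{E:H} is $TP_k$. Using Proposition~\ref{P:schwartz}(i) and \eqref{E:slice}, we conclude that
\[
\cF_q\,\cS_H(E_q)=T\cS(E_p)=T\cF_p\,\cS(E_p)=\cF_q\Rad\cS(E_p).
\]
The theorem follows, since the Fourier transform on each fiber is injective on continuous integrable functions.
\end{proof}

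\section{Schwartz Functions on Affine Grassmann Manifolds}\label{S:schwartz}

In this section we check that $\cS(E_j)$ has the expected description in local coordinates.

\begin{proof}[Proof of Proposition~\ref{P:schwartz}]
Fix $\sigma_0\in G_{j,n}$ and an orthonormal basis $(e_\nu)$ of $\sigma_0^\perp\cong\R^{n-j}$. The manifold $G_{j,n}$ is covered by charts $s\mapsto\kappa(s)\sigma_0$, where $\kappa:U\to O(n)$ is smooth. Each of them gives a trivialization of $E_j$, isometric on the fibers, in which $(s,z)\in U\times\R^{n-j}$ represents the plane $\kappa(s)(\sigma_0+z)$.

At the point $(s,z)$, the vector $\partial/\partial s_\mu$ is induced by the infinitesimal rotation $(\partial_\mu\kappa)(s)\kappa(s)^{-1}$, and $\partial/\partial z_\nu$ is induced by translation along $\kappa(s)e_\nu$. So the coordinate fields are combinations of fields from $\mathfrak m(n)$, with coefficients that are smooth functions of $s$ alone. Conversely, a Euclidean motion maps fibers affinely to fibers. So a field from $\mathfrak m(n)$ is a combination of the coordinate fields, with coefficients smooth in $s$ and affine in $z$.

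By the Leibniz rule, a product of fields of either kind is then a combination of products of fields of the other kind, with coefficients smooth in $s$ and polynomial in $z$. Since $G_{j,n}$ is compact, a function lies in $\cS(E_j)$ if and only if it is rapidly decreasing in each of these trivializations.

There $\cF_j$ is the ordinary Fourier transform in $z$. It and its inverse commute with $\partial_s$ and are continuous on $\cS(\R^{n-j})$, which gives (i). Membership in $\cO^N(E_j)$ is local over the base, so (ii) follows from Lemma~\ref{L:dilation}.
\end{proof}

\section{The Radon Transform on Compact Grassmann Manifolds}\label{S:compact}

In this section we prove Proposition~\ref{P:T}. It is a consequence of the following theorem.

\begin{theorem}[Grinberg \cite{Gr}]\label{T:compact}
Let $0\le p<q$ and $m=p+q$. Then $R_{p,q}f(\eta)=\int_{\sigma\subset\eta}f(\sigma)\,d\sigma$ defines an isomorphism $R_{p,q}:C^\infty(G_{p,m})\to C^\infty(G_{q,m})$.
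\end{theorem}

For a given pair $(p,q)$, the theorem implies its own \emph{fiberwise version}: if $V$ is a Euclidean vector bundle of rank $p+q$, and $G_j(V)$ is the bundle of $j$-dimensional subspaces of its fibers, then applying $R_{p,q}$ in each fiber gives an isomorphism $C^\infty(G_p(V))\to C^\infty(G_q(V))$. Indeed, an orthonormal frame over an open set $U$ identifies $C^\infty(G_j(V|_U))$ with $C^\infty(U\times G_{j,m})=C^\infty(U,C^\infty(G_{j,m}))$. The operator becomes composition with $R_{p,q}$, and composition with $R_{p,q}^{-1}$ is a continuous inverse. These local inverses agree on overlaps, by uniqueness. Proposition~\ref{P:T} is the case where $V$ is the bundle over $\R^n\setminus\{0\}$ with fiber $y^\perp$ at $y$, for then $G_j(V)=E_j'$ and the operator is $T$.

Explicit inverses of $R_{p,q}$ are given in \cite{Ka} and \cite{GR}. As we need no formula, we can prove Theorem~\ref{T:compact} by a short induction. The inductive step is a compact analogue of the two-step inversion of $\Rad$ by Rubin and Wang \cite[\S3.2]{RW}; the affine and compact settings are related in \cite{Ru1}. It uses the following identity.

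\begin{lemma}\label{L:commute}
Let $1\le p<q$, let $H$ be a Euclidean space of dimension $p+q-1$, and let $\beta\subset H$ be a subspace of dimension $q-1$. For every continuous function $f$ of the $p$-dimensional subspaces $\sigma$ of $H$,
\[
\int_{\alpha\subset\beta}\int_{\alpha\subset\sigma\subset H}f(\sigma)\,d\sigma\,d\alpha=\int_{\beta\subset\eta\subset H}\int_{\sigma\subset\eta}f(\sigma)\,d\sigma\,d\eta,
\]
where $\dim\alpha=p-1$ and $\dim\eta=q$.
\end{lemma}

\begin{proof}
Let $\gamma=H\cap\beta^\perp$, so that $\dim\gamma=p$, and let $K=O(\beta)\times O(\gamma)$. Both sides define $K$-invariant probability measures on the set of $\sigma$ with $\dim(\sigma\cap\beta)\ge p-1$. Every such $\sigma$ can be written as
\[
\sigma=\alpha\oplus\R\bigl(\sqrt{1-\tau}\,b+\sqrt\tau\,c\bigr),
\]
with $\alpha\subset\beta$ and with unit vectors $b\in\beta\cap\alpha^\perp$, $c\in\gamma$. Here $\tau=\operatorname{tr}(\pr_\sigma\pr_\gamma)$, where $\pr$ denotes orthogonal projection. As $K$ is transitive on the triples $(\alpha,b,c)$, its orbits are the level sets of $\tau$. It thus suffices to show that $\tau$ has the same distribution under the two measures.

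On the left, fix $\alpha$. Then $\tau=|\pr_\gamma w|^2$, where $w$ is a uniformly distributed unit vector in the $q$-dimensional space $H\cap\alpha^\perp\supset\gamma$. On the right, fix $\eta=\beta\oplus\R c$, with $c$ a unit vector in $\gamma$. Then $\tau=|\pr_\sigma c|^2$, where $\sigma$ is a uniformly distributed $p$-dimensional subspace of the $q$-dimensional space $\eta$. In both cases $\tau$ is distributed as $x_1^2+\dots+x_p^2$ on $S^{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compact}]
The operator $R_{p,q}$ and the similar averages below are continuous on $C^\infty$. Indeed, on lifting functions to $O(m)$, each becomes an average of right translates over a compact subgroup. For $p=0$ both Grassmannians are points, and there is nothing to prove.

\underline{Step 1.} For $p=1$, $R_{1,q}$ is the Funk transform on even functions on $S^q$, and the argument is classical. By Schur's lemma it acts on the spherical harmonics of degree $2k$ by a scalar $c_k$. Testing on $(x_1+ix_{q+1})^{2k}$ at the pole $e_{q+1}$ shows that $(-1)^kc_k$ is the mean of $x_1^{2k}$ over $S^{q-1}$. Hence
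\[
|c_k|=\prod_{j=0}^{k-1}\frac{2j+1}{2j+q}\ \ge\ \prod_{j=0}^{k-1}\frac{j+1}{j+q}\ \ge\ (k+1)^{1-q}.
\]
So the multipliers $1/c_k$ grow polynomially, and they define a continuous inverse on smooth even functions.

\underline{Step 2.} Let $p\ge2$, and assume the theorem for $(p-1,q-1)$. We claim that $R_{p,q}f_\nu\to0$ implies $f_\nu\to0$, all limits being in $C^\infty$. Let $\alpha,\beta,L,H$ denote subspaces of $\R^m$ of dimensions $p-1$, $q-1$, $m-2$, $m-1$, respectively. On the manifold of flags $\alpha\subset H$, put
\[
g_\nu(\alpha,H)=\int_{\alpha\subset\sigma\subset H}f_\nu(\sigma)\,d\sigma.
\]
By Lemma~\ref{L:commute},
\[
\int_{\alpha\subset\beta}g_\nu(\alpha,H)\,d\alpha=\int_{\beta\subset\eta\subset H}R_{p,q}f_\nu(\eta)\,d\eta\longrightarrow0
\]
on the manifold of flags $\beta\subset L\subset H$. The left side is the fiberwise transform $R_{p-1,q-1}$ of $g_\nu$, for the bundle with fiber $L$ over the manifold of flags $L\subset H$. By the induction hypothesis, $g_\nu\to0$ on the manifold of flags $\alpha\subset L\subset H$. Forgetting $L$ is a surjective submersion, so $g_\nu\to0$ on the manifold of flags $\alpha\subset H$.

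Next, for fixed $\alpha$, the subspaces $\sigma\supset\alpha$ and $H\supset\alpha$ correspond to the lines and hyperplanes of the $(q+1)$-dimensional space $\alpha^\perp$. Thus $g_\nu$ is the fiberwise transform $R_{1,q}$ of $f_\nu$, for the bundle with fiber $\alpha^\perp$ over $G_{p-1,m}$. By Step 1, $f_\nu\to0$ on the manifold of flags $\alpha\subset\sigma$, and hence on $G_{p,m}$. This proves the claim.

\underline{Step 3.} By the claim, $R_{p,q}$ is an isomorphism onto its range, which is therefore closed. Identify $G_{q,m}$ with $G_{p,m}$ by $\eta\mapsto\eta^\perp$. Then $R_{p,q}$ commutes with $O(m)$, and hence with the Laplacian of $G_{p,m}$, which is the Casimir operator. Being injective, it maps each of the finite-dimensional eigenspaces of the Laplacian onto itself. These span a dense subspace of $C^\infty(G_{p,m})$, so $R_{p,q}$ is surjective.
\end{proof}

\section{The Support Theorem}\label{S:support}

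We close with the support theorem of \cite[Theorem 6.2 and Corollary 7.1]{GK2}. In the equal rank case it is proved there by a Paley--Wiener argument. It can instead be reduced directly to Helgason's support theorem \cite{He}: if $h\in\cS(\R^d)$, $d\ge2$, has integral zero over every hyperplane at distance greater than $r$ from the origin, then $h(x)=0$ for $|x|>r$. The identity in the proof is a case of one used for inversion in \cite[\S3.2]{RW}.

\begin{theorem}[Gonzalez--Kakehi]
Let $p<q$, $p+q\le n-1$ and $r>0$. If $f\in\cS(G(p,n))$ and $\Rad f(\eta,v)=0$ whenever $|v|>r$, then $f(\sigma,x)=0$ whenever $|x|>r$.
\end{theorem}

\begin{proof}
Fix $\omega\in S^{n-1}$ and $t>r$, and let $A=t\omega+\omega^\perp$. The formula $g(\sigma)=\int_{\sigma^\perp\cap A}f(\sigma,x)\,dx$ defines a smooth function of the $p$-dimensional subspaces $\sigma\subset\omega^\perp$. For every $q$-dimensional subspace $\eta\subset\omega^\perp$, Fubini's theorem gives
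\[
\int_{\sigma\subset\eta}g(\sigma)\,d\sigma=\int_{\eta^\perp\cap A}\Rad f(\eta,v)\,dv=0.
\]
Applying Theorem~\ref{T:compact} in each $(p+q)$-dimensional subspace of $\omega^\perp$, we get $g=0$. Now fix $\sigma$, and let $t>r$ and the unit vector $\omega\in\sigma^\perp$ vary. Helgason's theorem, applied to $f(\sigma,\cdot)$ on $\sigma^\perp$, gives the result.
\end{proof}

\begin{thebibliography}{GK2}

\bibitem[CL]{CL} C. Carton-Lebrun, \emph{Smoothness properties of certain integrals and the range of the Radon transform}, Bull. Soc. Roy. Sci. Li\`ege \textbf{53} (1984).

\bibitem[GK1]{GK1} F. B. Gonzalez and T. Kakehi, \emph{Pfaffian systems and Radon transforms on affine Grassmann manifolds}, Math. Ann. \textbf{326} (2003), 237--273.

\bibitem[GK2]{GK2} F. B. Gonzalez and T. Kakehi, \emph{Moment conditions and support theorems for Radon transforms on affine Grassmann manifolds}, Adv. Math. \textbf{201} (2006), 516--548; arXiv:math/0404036.

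\bibitem[Gr]{Gr} E. L. Grinberg, \emph{Radon transforms on higher rank Grassmannians}, J. Differential Geom. \textbf{24} (1986), 53--68.

\bibitem[GR]{GR} E. L. Grinberg and B. Rubin, \emph{Radon inversion on Grassmannians via G\aa rding--Gindikin fractional integrals}, Ann. of Math. \textbf{159} (2004), 783--817.

\bibitem[He]{He} S. Helgason, \emph{The Radon transform on Euclidean spaces, compact two-point homogeneous spaces and Grassmann manifolds}, Acta Math. \textbf{113} (1965), 153--180.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math. \textbf{127} (1971), 79--183.

\bibitem[Ka]{Ka} T. Kakehi, \emph{Integral geometry on Grassmann manifolds and calculus of invariant differential operators}, J. Funct. Anal. \textbf{168} (1999), 1--45.

\bibitem[MS]{MS} W. R. Madych and D. C. Solmon, \emph{A range theorem for the Radon transform}, Proc. Amer. Math. Soc. \textbf{104} (1988), 79--85.

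\bibitem[Ru1]{Ru1} B. Rubin, \emph{Radon transforms on affine Grassmannians}, Trans. Amer. Math. Soc. \textbf{356} (2004), 5045--5070.

\bibitem[Ru2]{Ru2} B. Rubin, \emph{Overdetermined transforms in integral geometry}, arXiv:1311.7678.

\bibitem[RW]{RW} B. Rubin and Y. Wang, \emph{New inversion formulas for Radon transforms on affine Grassmannians}, arXiv:1610.02109.

\end{thebibliography}

\end{document}
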